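\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newcommand{\re}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}\newcommand{\R}{\re^d}
\newcommand{\F}{S^r_{p,q}F}\newcommand{\E}{\mathcal{E}}\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}\newcommand{\D}{\mathcal{D}}\newcommand{\Av}{\mathbb{E}}
\newcommand{\eb}{{\bar e}}\newcommand{\one}{\mathbf{1}}
\newcommand{\capa}{\operatorname{cap}}\newcommand{\unif}{{\rm unif}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Pointwise Multipliers for Spaces of Dominating Mixed Smoothness of Arbitrary Positive Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
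\maketitle

\begin{abstract}
We determine the pointwise multipliers of $\F(\R)$ for all $r>0$, $1<p<\infty$ and $1<q\le\infty$, and of $S^r_{1,1}B(\R)$ for all $r>0$. The conditions involve product Bessel capacities or, equivalently, a test on single dyadic rectangles. The main tool is a Carleson embedding theorem on products of trees, which we prove for every $1<p<\infty$ and any number of factors.
\end{abstract}

\section{Introduction}

Let $M(X)$ be the space of pointwise multipliers of a function space $X$. Nguyen and Sickel \cite{NS1} proved that
\[
M(S^m_pW(\R))=S^m_pW(\R)_\unif,\qquad m\in\N,\quad 1<p<\infty ,
\]
and that the same holds for $S^r_{p,p}B(\R)$ if $r>1/p$ or $r=p=1$. In \cite{NS2} they extended this to $S^r_{p,q}B(\R)$ with $p\le q$ and $r>1/p$. Recently Nguyen \cite{Ng} showed that $\F(\R)$ is an algebra if $p\le q$ and $r>1/p$, and that the Bessel potential space $S^r_pH(\R)$ is an algebra if $r>\max(1/p,1-1/p)$. The case $q<p$ is left open there. All these results concern spaces of bounded functions.

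For spaces containing unbounded functions the answer has a different form. In the isotropic setting a multiplier is a bounded function whose derivative of order $r$ satisfies a capacitary inequality. See Maz'ya and Shaposhnikova \cite{MS}, and Sickel \cite{Si} for the Triebel--Lizorkin scale. Our aim is the counterpart for mixed smoothness, valid for every $r>0$ (Theorem \ref{main}). It asks for one capacitary inequality for each set of coordinates, uniformly in the remaining variables. For $r>1/p$ these conditions reduce to membership in $\F(\R)_\unif$. This also settles the algebra problem for $1<q<p$, and hence for all $S^r_pH(\R)$.

The main obstacle is that potentials with product kernels obey no maximum principle. For $p=2$ it was overcome by Arcozzi, Mozolyako, Perfekt and Sarfatti \cite{AMPS} and in \cite{AMPVZ} for two parameters, in \cite{MPVZ} for three, and by Paparizos and Psaromiligkos \cite{PP} for any number. The proof in \cite{PP} uses traces of Hilbert space operators. Mozolyako, Psaromiligkos and Volberg \cite{MPV} explained why the earlier proofs fail for $p\ne2$ already with two parameters, and we know of no later solution of that case. Theorems \ref{tree} and \ref{trace} cover all $p$ and $d$. They rest on an estimate for concave powers of a nonlinear potential, which we prove by induction on $d$ with a weight obtained from a fixed point equation.

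Section \ref{def} contains definitions and tools, Section \ref{res} the results, and Section \ref{proofs} the proofs.

\subsection*{Notation}
Let $[d]=\{1,\dots,d\}$ and $1/p+1/p'=1$. For $e\subset[d]$ we put $\eb=[d]\setminus e$ and $x=(x_e,x_\eb)$. A superscript $e$ on an operator means that it acts in the variables $x_e$ only; for $e=\emptyset$ it is the identity. For $k\in\N_0^d$ let $|k|=k_1+\dots+k_d$. Inequalities between multi-indices are coordinatewise. Measures are nonnegative, and $|\sigma|$ is the total mass. The constants in $\lesssim$ and $\asymp$ depend only on $d$, the exponents and fixed auxiliary functions. In particular they never depend on the trees and weights below. We use $0/0=0$.

\section{Spaces of dominating mixed smoothness and capacities}\label{def}

\subsection{The function spaces}
Fix $\varphi_0\in C_0^\infty(\re)$ with $\varphi_0=1$ on $[-1,1]$ and support in $[-\frac32,\frac32]$. Put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\in\N$. Let $\Delta_k$ be the Fourier multiplier with symbol $\prod_i\varphi_{k_i}(\xi_i)$.

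\begin{definition}
Let $r>0$, $1\le p<\infty$ and $1\le q\le\infty$. For $e\subset[d]$ put
\[
D_ef(x)=\Big(\sum_{k\in\N_0^e}\big|2^{r|k|}\Delta^e_kf(x)\big|^q\Big)^{1/q},\qquad Df=D_{[d]}f ,
\]
with a supremum if $q=\infty$. Then $\F(\R)$ consists of all $f\in L_p$ with $\|f|\F\|=\|Df\|_p<\infty$.
\end{definition}

We have $S^r_{p,p}F=S^r_{p,p}B$. For $1<p<\infty$ also $S^r_{p,2}F=S^r_pH$ and $S^m_pH=S^m_pW$, see \cite{ST}. The norm of $f\in M(\F)$ is the operator norm of $g\mapsto fg$, written $\|f|M\|$. The space $\F_\unif$ is normed by $\sup_{n\in\mathbb Z^d}\|\psi(\cdot-n)f|\F\|$, where $\psi\in C_0^\infty$ and $\sum_n\psi(\cdot-n)=1$.

\subsection{Capacities and products of trees}
Let $1<p<\infty$, let $G_r$ be the Bessel kernel on $\re$, and let $G(x)=\prod_iG_r(x_i)$. For compact $K\subset\R$ put
\[
\capa K=\inf\{\|h\|_p^p:\ h\ge0,\ G*h\ge1\text{ on }K\}.
\]
For open sets take the supremum over compact subsets. Let $\D_k$ be the family of dyadic rectangles with sides $2^{-k_1},\dots,2^{-k_d}$, and $\D=\bigcup_{k\in\N_0^d}\D_k$. For a locally finite measure $\mu$ define
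\begin{gather*}
[\mu]_{\rm tr}=\sup_{h\ge0}\frac{\int(G*h)^p\,d\mu}{\|h\|_p^p},\qquad
[\mu]_{\rm cap}=\sup_K\frac{\mu(K)}{\capa K},\\
[\mu]_{\rm box}=\sup_{R\in\D}\Big(\frac1{\mu(R)}\sum_{P\in\D,\,P\subset R}|P|^{1-(1-r)p'}\mu(P)^{p'}\Big)^{p-1}.
\end{gather*}
If $\mu$ is not locally finite, all three are set equal to $\infty$. The same notation is used on $\re^e$.

Now let $T=T_1\times\dots\times T_d$ be a product of finite rooted trees. We write $x\le y$ if each $y_i$ lies on the path from $x_i$ to the root. Let $w(y)=\prod_iw_i(y_i)$ with $w_i>0$. For $d=0$, $T$ is a point of weight $1$. For a measure $\sigma$ on $T$ and $\Omega\subset T$ put
\[
\sigma[y]=\sigma(\{x:x\le y\}),\qquad \E_\Omega(\sigma)=\sum_{y\in\Omega}w(y)\sigma[y]^{p'},\qquad \E=\E_T .
\]

\subsection{Tools from Fourier analysis}
Let $\M_i$ be the Hardy--Littlewood operator in $x_i$, and $\M=\M_1\cdots\M_d$. By the Fefferman--Stein inequality these are bounded on $L_p(\ell_q)$ for $1<p<\infty$, $1<q\le\infty$. Put
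\[
\langle t\rangle_k=\prod_i(1+2^{k_i}|t_i|),\qquad \eta_k(t)=2^{|k|}\langle t\rangle_k^{-4},\qquad g_k^*(x)=\sup_t\langle t\rangle_k^{-2}|g_k(x-t)| .
\]
Then $\eta_k*|g|\lesssim\M g$. If $g_k$ has spectrum in $\prod_i[-2^{k_i+2},2^{k_i+2}]$, Peetre's inequalities
\begin{equation}\label{peetre}
\|g_k^*|L_p(\ell_q)\|\lesssim\|g_k|L_p(\ell_q)\|,\qquad(\partial_ig_k)^*\lesssim2^{k_i}g_k^*
\end{equation}
hold for $1\le p<\infty$, $1\le q\le\infty$. See \cite[1.6.4, 1.10.2]{ST} and \cite[Section 3]{Ng}.

Let $\Av_k$ be the operator of averaging over the rectangles of $\D_k$, and put
\[
J_k=\sum_{l\le k}2^{-r|l|}\Av_l,\qquad J=\sum_{l\in\N_0^d}2^{-r|l|}\Av_l .
\]
The asymptotics of $G_r$ at $0$ and $\infty$, see \cite[Section 1.2]{AH}, give for every measure $\sigma$
\begin{equation}\label{kernel}
J\sigma\lesssim G*\sigma\lesssim\sum_k2^{-r|k|}\eta_k*\sigma .
\end{equation}

\section{Main results}\label{res}

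\subsection{Trace inequalities}\label{res1}

\begin{theorem}\label{tree}
Let $1<p<\infty$, $d\in\N$, and let $\mu$ be a measure on $T$. Let $A_1,A_2,A_3$ be the least constants such that
\[
\E(g\mu)\le A_1\int g^{p'}d\mu,\qquad \E(\mu|_E)\le A_2\,\mu(E),\qquad \sum_{z\le y}w(z)\mu[z]^{p'}\le A_3\,\mu[y]
\]
for all $g\ge0$, $E\subset T$ and $y\in T$. Then $A_3\le A_2\le A_1\le C(p,d)A_3$.
\end{theorem}

\begin{theorem}\label{trace}
Let $1<p<\infty$, $r>0$ and $d\in\N$. Then $[\mu]_{\rm tr}\asymp[\mu]_{\rm cap}\asymp[\mu]_{\rm box}$ for all measures $\mu$ on $\R$. Moreover,
\begin{equation}\label{csi}
\int_0^\infty\capa\{G*h>t\}\,t^{p-1}dt\lesssim\|h\|_p^p,\qquad h\ge0 .
\end{equation}
\end{theorem}

\begin{remark}\rm
For $p=2$, Theorem \ref{tree} is proved in \cite{PP} with the sharp constant $4^d$. For a single tree see \cite{ARS}. The one-parameter form of Theorem \ref{trace} is due to Maz'ya, Adams, Dahlberg and Hansson (see \cite[Chapter 7]{AH}) and to Kerman and Sawyer \cite{KS}.
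\end{remark}

\subsection{Pointwise multipliers}\label{res2}

\begin{theorem}\label{main}
Let $1<p<\infty$, $1<q\le\infty$, $r>0$ and $d\in\N$. Then $f\in M(\F(\R))$ if and only if $f\in L_\infty(\R)$ and
\[
\|f\|_\infty+\sum_{\emptyset\ne e\subset[d]}\ \esssup_{x_\eb}\ \sup_{K\subset\re^e\ \rm compact}\Big(\frac1{\capa K}\int_KD_ef(x_e,x_\eb)^p\,dx_e\Big)^{1/p}<\infty .
\]
This expression is equivalent to $\|f|M\|$. The supremum over $K$ may be replaced by $[D_ef(\cdot,x_\eb)^p\,dx_e]_{\rm box}^{1/p}$.
\end{theorem}

\begin{theorem}\label{pone}
Let $r>0$ and $p=q=1$. Then $f\in M(S^r_{1,1}B(\R))$ if and only if $f\in L_\infty(\R)$ and
\[
\|f\|_\infty+\sum_{\emptyset\ne e\subset[d]}\ \esssup_{x_\eb}\ \sup_R\,|R|^{r-1}\int_RD_ef(x_e,x_\eb)\,dx_e<\infty ,
\]
where $R$ runs through the dyadic rectangles of $\re^e$ with sides at most $1$. The norms are equivalent.
\end{theorem}

\begin{theorem}\label{unif}
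Let $1<p<\infty$, $1<q\le\infty$ and $r>0$. Then $\F(\R)$ is a multiplication algebra if and only if $r>1/p$. In that case $M(\F(\R))=\F(\R)_\unif$ with equivalent norms.
\end{theorem}

\begin{remark}\rm
Together with the case $p=\infty$ in \cite{NS1}, this describes the multipliers of all spaces $S^r_pH$, $1<p<\infty$, and $S^r_{p,p}B$, $1\le p\le\infty$, with $r>0$. We do not treat $\F$ with $\min(p,q)\le1$, except for $p=q=1$, nor $S^r_{p,q}B$ with $p\neq q$.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of the results in Subsection \ref{res1}}

For functions $h,u\ge0$ and a measure $\sigma$ on $T$ put
\begin{gather*}
Ih(x)=\sum_{y\ge x}w(y)h(y),\qquad\|h\|^p=\sum_yw(y)h(y)^p,\\
\|u\|_X=\inf\{\|h\|:Ih\ge u\},\qquad V^\sigma=I\big(\sigma[\cdot]^{p'-1}\big).
\end{gather*}
We use the same symbols on the partial products $T_e$. Note that $\E(\sigma)=\int V^\sigma d\sigma$. The functional $\|\cdot\|_X$ is monotone and subadditive. The definitions and H\"older's inequality give
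\begin{gather}
\|\sup_ku_k\|_X^p\le\sum_k\|u_k\|_X^p,\qquad\|V^\sigma\|_X^p\le\E(\sigma),\qquad\int u\,d\sigma\le\|u\|_X\,\E(\sigma)^{1/p'},\label{basic}\\
\Big\|\sum_{y_\eb\ge x_\eb}w(y_\eb)\,u_{y_\eb}(x_e)\Big\|_X^p\le\sum_{y_\eb}w(y_\eb)\|u_{y_\eb}\|_X^p .\label{tensor}
\end{gather}
Call $\sigma$ \emph{admissible} if $\E(\sigma|_E)\le\sigma(E)$ for all $E$. This holds if $V^\sigma\le1$ on the support of $\sigma$. For admissible $\sigma$, \eqref{basic} applied to $\sigma|_{\{u>\tau\}}$ yields
\begin{equation}\label{weak}
\sigma(\{u>\tau\})\le\tau^{-p}\|u\|_X^p .
\end{equation}
For any $\sigma$ let $\sigma^{(k)}$ be the restriction of $2^{-k(p-1)}\sigma$ to $\{2^{k-1}<V^\sigma\le2^k\}$, $k\in\mathbb Z$. Since $(p-1)(p'-1)=1$, we have $V^{\sigma^{(k)}}\le2^{-k}V^\sigma$. So $\sigma^{(k)}$ is admissible, and
\begin{equation}\label{level}
\sigma=\sum_k2^{k(p-1)}\sigma^{(k)},\qquad\sum_k2^{kp}|\sigma^{(k)}|\le2\,\E(\sigma).
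\end{equation}
Finally let $\rho=\min(1,p-1)$. For nonnegative numbers,
\begin{equation}\label{rho}
\Big(\sum_ya_y\Big(\sum_k2^{k(p-1)}b_{k,y}\Big)^{p'-1}\Big)^\rho\le\sum_k\Big(2^k\sum_ya_yb_{k,y}^{p'-1}\Big)^\rho .
\end{equation}
This is Minkowski's inequality if $p\le2$, and subadditivity of $t^{p'-1}$ if $p\ge2$.

The central estimate is the following.

\begin{proposition}\label{power}
Let $1/p'<\gamma<1$. For every measure $\nu$ on $T$,
\[
\|(V^\nu)^\gamma\|_X^p\le C(p,d,\gamma)\,|\nu|^{p(1-\gamma)}\,\E(\nu)^{1-p(1-\gamma)} .
\]
In particular, $\|(V^\nu)^\gamma\|_X^p\lesssim|\nu|$ if $\E(\nu)\le|\nu|$.
\end{proposition}

To run the induction we need two consequences of it.

\begin{lemma}\label{cons}
Suppose that Proposition \ref{power} holds for products of $n$ trees, and let $T$ be such a product.

{\rm(i)} If $1/p<t<\min(1,p'-1)$ and $\lambda,\sigma$ are admissible, then
\[
\sum_{z\le y}w(z)\lambda[z]^{p'-1}\sigma[z]\lesssim\lambda[y]^t\sigma[y]^{1-t},\qquad y\in T .
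\]

{\rm(ii)} Let $0<s<1$ and $\beta=s(p'-1)$. One can assign to every measure $\sigma$ a function $\widehat\sigma\ge0$ with $\|\widehat\sigma\|_X^p\lesssim\E(\sigma)$ so that the following holds. For finitely many measures $\lambda_j$ and numbers $c_j\ge0$ put
\[
\Theta_y(a)=\sum_jc_j\sum_{a\le z\le y}w(z)\lambda_j[z]^{p'-1}.
\]
Then, for all $\sigma$ and all $x\in T$,
\begin{equation}\label{key}
\sum_{y\ge x}w(y)\Big(\int_{\{a\le y\}}\Theta_y^s\,d\sigma\Big)^{p'-1}\lesssim\widehat\sigma(x)\Big(\sum_jc_j\widehat\lambda_j(x)\Big)^\beta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} The set $\{z\le y\}$ is again a product of $n$ trees, and restrictions of admissible measures to it are admissible. So in (i) we may assume that $y$ is the root. The left side is then $\int V^\lambda d\sigma$. Proposition \ref{power} with $\gamma=1/(tp)$ and \eqref{weak} give
\[
\sigma(\{V^\lambda>\tau\})\lesssim\min(|\sigma|,\tau^{-1/t}|\lambda|).
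\]
Since $1/t>1$, integration in $\tau$ proves (i).

\emph{Step 2.} Fix $t$ as in (i) with $st<1/p$. Then $\gamma_1=t(p-1)$ and $\gamma_2=1-st$ lie in $(1/p',1)$. Choose $1/p'<\gamma_-<\gamma_1,\gamma_2<\gamma_+<1$ and define
\[
\widehat\sigma=\sup_k2^k\Big((V^{\sigma^{(k)}})^{\gamma_-}+(V^{\sigma^{(k)}})^{\gamma_+}\Big).
\]
By \eqref{basic}, Proposition \ref{power} and \eqref{level} we have $\|\widehat\sigma\|_X^p\lesssim\E(\sigma)$. Where $\widehat\sigma>0$,
\[
2^k(V^{\sigma^{(k)}})^{\gamma_i}\le\widehat\sigma\,\min_\pm\,(2^{-k}\widehat\sigma)^{\gamma_i/\gamma_\pm-1}.
\]
The two exponents on the right have opposite signs. Hence
\begin{equation}\label{hat}
\sum_k\big(2^k(V^{\sigma^{(k)}})^{\gamma_i}\big)^\rho\lesssim\widehat\sigma^{\,\rho},\qquad i=1,2 .
\end{equation}

\emph{Step 3.} Put $B(y)=\sum_jc_j\big(\sum_l(2^l\lambda_j^{(l)}[y]^t)^\rho\big)^{1/\rho}$. By \eqref{rho} and (i),
\[
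\int_{\{a\le y\}}\Theta_y\,d\sigma^{(k)}=\sum_jc_j\sum_{z\le y}w(z)\lambda_j[z]^{p'-1}\sigma^{(k)}[z]\lesssim\sigma^{(k)}[y]^{1-t}B(y).
\]
H\"older's inequality gives $\int_{\{a\le y\}}\Theta_y^s\,d\sigma^{(k)}\lesssim\sigma^{(k)}[y]^{1-st}B(y)^s$. Apply it again, now in $y$, noting that $\beta/(st)=1/\gamma_1$. The left side of \eqref{key}, with $\sigma^{(k)}$ in place of $\sigma$, is then
\[
\lesssim V^{\sigma^{(k)}}(x)^{\gamma_2}\Big(\sum_{y\ge x}w(y)B(y)^{1/\gamma_1}\Big)^{\gamma_1\beta}.
\]
Since $1/\gamma_1>1\ge\rho$ and $t/\gamma_1=p'-1$, Minkowski's inequality and \eqref{hat} yield
\[
\Big(\sum_{y\ge x}w(y)B(y)^{1/\gamma_1}\Big)^{\gamma_1}\le\sum_jc_j\Big(\sum_l\big(2^lV^{\lambda_j^{(l)}}(x)^{\gamma_1}\big)^\rho\Big)^{1/\rho}\lesssim\sum_jc_j\widehat\lambda_j(x).
\]
Summation over $k$ by \eqref{rho} and \eqref{hat} proves \eqref{key}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{power}.}
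For $d=0$ both sides are the same power of $|\nu|$. Let $d\ge1$ and assume the result for fewer than $d$ factors. Both sides scale alike when $w_1$ is multiplied by a constant. It therefore suffices to prove the last assertion, for $\nu\neq0$ with $\E(\nu)\le|\nu|$. Define $s\in(0,1)$ and $\beta=s(p'-1)$ by $\gamma=1/(1+\beta)$. Write $x=(x_1,x')\in T_1\times T'$.

\emph{Step 1. The weight.} For $y_1\in T_1$ let $\nu_{y_1}$ be the projection to $T'$ of $\nu|_{\{x_1\le y_1\}}$. Choose $0<\varepsilon\le1$ so small that the constant function $\varepsilon$ has $\|\varepsilon\|_X^p\le|\nu|$. There are measures $\sigma_{y_1}$ on $T'$ with
\begin{equation}\label{fix}
\sigma_{y_1}=U(y_1,\cdot)^{-s}\,\nu_{y_1},\qquad U(x)=\varepsilon+\sum_{y_1\ge x_1}w_1(y_1)V^{\sigma_{y_1}}(x').
\end{equation}
Indeed, these formulas define a continuous self-map of the finite-dimensional compact convex set $\{0\le\sigma_{y_1}\le\varepsilon^{-s}\nu_{y_1}\text{ for all }y_1\}$, and Brouwer's theorem applies.

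Put $h(y)=\sigma_{y_1}[y']^{p'-1}$, so that $U=\varepsilon+Ih$. Along a path in $T_1$ the increments of $U(\cdot,x')$ are the numbers $w_1(y_1)V^{\sigma_{y_1}}(x')$. Using $(b-a)b^{-s}\le\int_a^b\tau^{-s}d\tau$ we find
\begin{align*}
\|h\|^p=\sum_{y_1}w_1(y_1)\E(\sigma_{y_1})
&=\int\sum_{y_1\ge x_1}w_1(y_1)V^{\sigma_{y_1}}(x')\,U(y_1,x')^{-s}\,d\nu(x)\\
&\le\frac1{1-s}\int U^{1-s}d\nu\le\frac{|\nu|^s}{1-s}\Big(|\nu|+\|h\|\,|\nu|^{1/p'}\Big)^{1-s}.
\end{align*}
Thus $\|h\|^p\lesssim|\nu|$.

\emph{Step 2. Splitting.} Let $e\subset\{2,\dots,d\}$ and $e'=\eb\setminus\{1\}$. Let $\sigma_{y_\eb}$ be the projection to $T_e$ of the restriction of $\sigma_{y_1}$ to $\{x_{e'}\le y_{e'}\}$. Then
\begin{equation}\label{slices}
\sigma_{y_\eb}[y_e]=\sigma_{y_1}[y'],\qquad\sum_{y_\eb}w(y_\eb)\E(\sigma_{y_\eb})=\|h\|^p .
\end{equation}
Let $a\in T'$ with $a\le y'$. If $z\ge(y_1,a)$, then $z_1\ge y_1$, and $z_i$ is comparable with $y_i$ for every $i$. Sort these $z$ by the set $e=\{i:z_i<y_i\}$; such splittings also occur for $p=2$ in \cite{AMPS,PP}. We obtain $U(y_1,a)\le\varepsilon+\sum_e\Theta^e_y(a_e)$, where
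\[
\Theta^e_y(a_e)=\sum_{z_\eb\ge y_\eb}w(z_\eb)\sum_{a_e\le z_e\le y_e}w(z_e)\,\sigma_{z_\eb}[z_e]^{p'-1}.
\]
By \eqref{fix} it follows that
\begin{equation}\label{split}
\nu[y]\le\varepsilon^s\sigma_{y_1}[y']+\sum_e\int_{\{a_e\le y_e\}}(\Theta_y^e)^s\,d\sigma_{y_\eb}.
\end{equation}

\emph{Step 3. Conclusion.} Since $|e|<d$, Lemma \ref{cons} is available on each $T_e$. Define
\[
v_{y_1}(x')=V^{\sigma_{y_1}}(x')+\sum_e\sum_{y_{e'}\ge x_{e'}}w(y_{e'})\,\widehat\sigma_{y_\eb}(x_e),\qquad u(x)=\varepsilon+\sum_{y_1\ge x_1}w_1(y_1)v_{y_1}(x').
\]
From \eqref{tensor}, \eqref{slices} and Step 1,
\begin{equation}\label{uv}
\sum_{y_1}w_1(y_1)\|v_{y_1}\|_X^p\lesssim|\nu|,\qquad\|u\|_X^p\lesssim|\nu| .
\end{equation}
Raise \eqref{split} to the power $p'-1$, multiply by $w(y')$ and sum over $y'\ge x'$. In the term with index $e$, first fix $y_\eb$ and apply \eqref{key} with the measures $\sigma_{z_\eb}$ and coefficients $w(z_\eb)$, $z_\eb\ge y_\eb$. For $y_{e'}\ge x_{e'}$ we have $\sum_{z_\eb\ge y_\eb}w(z_\eb)\widehat\sigma_{z_\eb}(x_e)\le u(y_1,x')$. Therefore
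\begin{equation}\label{point}
V^{\nu_{y_1}}(x')\lesssim v_{y_1}(x')\,u(y_1,x')^\beta .
\end{equation}
Now $u(y_1,x')\le u(x)$ for $y_1\ge x_1$. Multiplying by $w_1(y_1)$ and summing gives $V^\nu\lesssim u^{1+\beta}$, that is, $(V^\nu)^\gamma\lesssim u$. By \eqref{uv} the proof is complete.\qed

\begin{lemma}\label{orth}
Let $\nu=\sum_k2^{k(p-1)}\nu_k$ be a finite sum with admissible $\nu_k$. For every $\Omega\subset T$,
\[
\E_\Omega(\nu)\lesssim\Big(\sum_k2^{kp}\E_\Omega(\nu_k)\Big)^{1/2}\Big(\sum_k2^{kp}|\nu_k|\Big)^{1/2}.
\]
In particular, $\E(\nu)\lesssim\sum_k2^{kp}|\nu_k|$.
\end{lemma}

\begin{proof}
The inequality $(\sum_kc_k)^{p'}\le p'\sum_jc_j(\sum_{k\ge j}c_k)^{p'-1}$ and \eqref{rho} give
\[
\E_\Omega(\nu)\lesssim\sum_j\Big(\sum_{k\ge j}S_{k,j}^\rho\Big)^{1/\rho},\qquad S_{k,j}=2^k2^{j(p-1)}\sum_{y\in\Omega}w(y)\nu_k[y]^{p'-1}\nu_j[y].
\]
Put $a_k=2^{kp}|\nu_k|$ and $b_k=2^{kp}\E_\Omega(\nu_k)$. H\"older's inequality gives $S_{k,j}\le b_k^{1/p}b_j^{1/p'}$. Lemma \ref{cons}(i) at the root gives $S_{k,j}\lesssim2^{-(k-j)(tp-1)}a_k^ta_j^{1-t}$. Take the geometric mean and put $\delta=(tp-1)/4>0$. Then
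\[
\Big(\sum_{k\ge j}S_{k,j}^\rho\Big)^{1/\rho}\lesssim\sup_{k\ge j}2^{\delta(k-j)}S_{k,j}\lesssim\sum_{k\ge j}2^{-\delta(k-j)}(a_k+a_j)^{1/2}(b_k+b_j)^{1/2}.
\]
Sum over $j$ and use the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is needed only for the test on rectangles. Its proof compares a measure with its energy distribution, an idea that goes back in one parameter to Maz'ya and Verbitsky \cite{MV}.

\begin{lemma}\label{loc}
There are $c>0$ and $\theta\in(0,1)$, depending on $p$ and $d$, with the following properties.

{\rm(i)} If $d\ge1$ and $\E(\nu)\le|\nu|$, there is $u=IH$ with $H\ge0$, $\|H\|^p\lesssim|\nu|$ and $\E_{\{u\le\xi\}}(\nu)\lesssim\xi^c|\nu|$ for all $\xi>0$.

{\rm(ii)} $\E_\Omega(\sigma)\lesssim\|\one_\Omega V^\sigma\|_X^{p\theta}\,\E(\sigma)^{1-\theta}$ for all $\sigma$ and $\Omega$.
\end{lemma}

\begin{proof}
For $d=0$, (ii) is obvious. We argue by induction on $d$.

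\emph{Step 1.} Assume (ii) on $T'$, with exponent $\theta$. Take $u$ and $v_{y_1}$ from the proof of Proposition \ref{power} with $s=1/2$. Let $\Omega_{y_1}=\{y':u(y_1,y')\le\xi\}$. By \eqref{point}, $\|\one_{\Omega_{y_1}}V^{\nu_{y_1}}\|_X\lesssim\xi^\beta\|v_{y_1}\|_X$. Hence
\[
\E_{\{u\le\xi\}}(\nu)=\sum_{y_1}w_1(y_1)\E_{\Omega_{y_1}}(\nu_{y_1})\lesssim\xi^{\beta p\theta}\sum_{y_1}w_1(y_1)\|v_{y_1}\|_X^{p\theta}\,\E(\nu_{y_1})^{1-\theta}\lesssim\xi^{\beta p\theta}|\nu|
\]
by H\"older's inequality and \eqref{uv}. Replacing $u$ by a nearly optimal majorant $IH$ proves (i) on $T$.

\emph{Step 2.} We deduce (ii) on $T$. Let $\lambda_k$ have mass $w(y)\sigma^{(k)}[y]^{p'}$ at each $y\in\Omega$, and no mass elsewhere. Then $|\lambda_k|=\E_\Omega(\sigma^{(k)})$. Admissibility, tested on $\{x\le z\}$, gives $\lambda_k[z]\le\sigma^{(k)}[z]$.

Suppose $\lambda_k\neq0$ and take $u$ from (i) for $\sigma^{(k)}$. If $\xi$ is a small constant times $(|\lambda_k|/|\sigma^{(k)}|)^{1/c}$, then $\lambda_k(\{u>\xi\})\ge|\lambda_k|/2$. So \eqref{basic} gives $\xi|\lambda_k|\lesssim|\sigma^{(k)}|^{1/p}\E(\lambda_k)^{1/p'}$. With $N=p'(1+1/c)$ this reads
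\begin{equation}\label{lam}
\E_\Omega(\sigma^{(k)})\lesssim\E(\lambda_k)^{1/N}|\sigma^{(k)}|^{1-1/N}.
\end{equation}
The measure $\lambda=\sum_k2^{k(p-1)}\lambda_k$ lives on $\Omega$ and satisfies $\lambda[z]\le\sigma[z]$. Also $2^kV^{\lambda_k}\le V^\sigma$. Thus
\[
\sum_k2^{kp}\E(\lambda_k)\le\int\one_\Omega V^\sigma\,d\lambda\le\|\one_\Omega V^\sigma\|_X\,\E(\sigma)^{1/p'}.
\]
Sum \eqref{lam} against $2^{kp}$, using H\"older's inequality and \eqref{level}. Lemma \ref{orth} then gives (ii) with $\theta=1/(2pN)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{tree}.}
Clearly $A_3\le A_2\le A_1$. Let $\mu\ne0$ and rescale $w_1$ so that $A_2=1$. Then $\mu$ is admissible.

\emph{Step 1.} Apply Lemma \ref{orth} to the restrictions $\nu_k$ of $\mu$ to $\{2^{(k-1)(p-1)}<g\le2^{k(p-1)}\}$. This gives $\E(g\mu)\lesssim\int g^{p'}d\mu$, so $A_1\lesssim1$.

\emph{Step 2.} It remains to prove $A_3\gtrsim1$. Choose $\nu=\mu|_E\ne0$ with $\E(\nu)=|\nu|$, and take $u$ from Lemma \ref{loc}(i). Fix $\xi_0\asymp1$ with $\E_{\{u\le\xi_0\}}(\nu)\le|\nu|/2$. Let $\lambda$ have mass $w(y)\nu[y]^{p'}$ at each $y$ with $u(y)>\xi_0$. Then $\int u\,d\lambda\gtrsim|\nu|$, so $\E(\lambda)\gtrsim|\nu|$ by \eqref{basic}.

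On the other hand $\lambda[z]\le\min(\nu[z],A_3\mu[z])$. For $\xi>0$ the set $Y=\{u>\xi\}$ contains all descendants of its points. Hence, by admissibility and \eqref{weak},
\[
|\nu|\lesssim\E(\lambda)\le A_3^{p'}\E(\mu|_Y)+\E_{\{u\le\xi\}}(\nu)\lesssim\big(A_3^{p'}\xi^{-p}+\xi^c\big)|\nu| .
\]
Choosing a small constant $\xi$ gives $A_3\gtrsim1$.\qed

\medskip
We return to $\R$.

\begin{lemma}\label{major}
Let $1<p,q<\infty$ and $0\le h\in L_p$. There are $h_l\ge0$, constant on the rectangles of $\D_l$, such that $\|h_l|L_p(\ell_q)\|\lesssim\|h\|_p$ and $J_kh\lesssim\sum_{l\le k}2^{-r|l|}h_l$ for all $k$.
\end{lemma}

\begin{proof}
For $v\ge0$ let $m_j=\max_{0\le n\le j}\Av_n^{\{i\}}v$, $m_{-1}=0$, and $B^i_jv=m_j-m_{j-1}$. Then $\Av_j^{\{i\}}v\le\sum_{n\le j}B_n^iv$ and $\sum_jB^i_jv\le\M_iv$. Put $h_l=B^d_{l_d}\cdots B^1_{l_1}h$. Applying the Fefferman--Stein inequality $d$ times gives the norm bound. Iterating the first inequality gives $\Av_mh\le\sum_{l\le m}h_l$. Multiply by $2^{-r|m|}$ and sum over $m\le k$.
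\end{proof}

\noindent{\bf Proof of Theorem \ref{trace}.}
\emph{Step 1.} Put $\W(\sigma)=\sum_{R\in\D}|R|^{1-(1-r)p'}\sigma(R)^{p'}=\|2^{-r|k|}\Av_k\sigma|L_{p'}(\ell_{p'})\|^{p'}$. We need the product form of Wolff's inequality \cite{HW},
\begin{equation}\label{wolff}
\|G*\sigma\|_{p'}\asymp\|J\sigma\|_{p'}\asymp\W(\sigma)^{1/p'}.
\end{equation}
Summing over $\D_k$ shows that $\eta_k*\sigma\lesssim(\M(\Av_k\sigma)^{1/2})^2$. So the first equivalence follows from \eqref{kernel} and the maximal inequality in $L_{2p'}(\ell_2)$. In the second, $\gtrsim$ is trivial. For the converse, Lemma \ref{major} with $q=p$ gives
\[
\int h\,J\sigma\,dx=\int Jh\,d\sigma\lesssim\sum_l\int h_l\,2^{-r|l|}\Av_l\sigma\,dx\lesssim\|h\|_p\,\W(\sigma)^{1/p'}.
\]
By \eqref{wolff} and duality,
\begin{equation}\label{dual}
[\mu]_{\rm tr}\asymp\sup_{h\ge0}\frac{\int(Jh)^pd\mu}{\|h\|_p^p}\asymp\sup_{g\ge0}\Big(\frac{\W(g\mu)}{\int g^{p'}d\mu}\Big)^{p-1}.
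\end{equation}

\emph{Step 2.} The rectangles of $\D$ that lie in a given unit cube and have sides at least $2^{-n}$ form a product of trees. The weight $|R|^{1-(1-r)p'}$ is a product weight. Push $\mu$ forward to the smallest rectangles, replace $g$ by its $\mu$-averages over them, and apply Theorem \ref{tree}. Let $n\to\infty$ and sum over the unit cubes. By \eqref{dual} we get $[\mu]_{\rm tr}\lesssim[\mu]_{\rm box}$.

Obviously $[\mu]_{\rm cap}\le[\mu]_{\rm tr}$. The set $\{G*h>\tau\}$ is open, so its measure is at most $[\mu]_{\rm cap}\tau^{-p}\|h\|_p^p$. Integration gives
\[
\int_RG*h\,d\mu\lesssim[\mu]_{\rm cap}^{1/p}\,\mu(R)^{1/p'}\|h\|_p .
\]
By duality and \eqref{wolff}, $\W(\mu|_R)\lesssim[\mu]_{\rm cap}^{p'-1}\mu(R)$. Hence $[\mu]_{\rm box}\lesssim[\mu]_{\rm cap}$.

\emph{Step 3.} Take finitely many compact sets $K_k\subset\{G*h>2^k\}$. By the theory of capacities for general kernels \cite[Section 2.5]{AH}, $K_k$ carries a measure $\nu_k$ with $|\nu_k|=\capa K_k$ and $G*(G*\nu_k)^{p'-1}\le1$ on its support. Thus $\W(\nu_k|_E)\lesssim\nu_k(E)$ for all Borel sets $E$. Put $\nu=\sum_k2^{k(p-1)}\nu_k$ and $S=\sum_k2^{kp}\capa K_k$. Lemma \ref{orth}, transferred as in Step 2, gives $\W(\nu)\lesssim S$. Therefore $S\le\int G*h\,d\nu\lesssim\|h\|_pS^{1/p'}$, which proves \eqref{csi}.\qed

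\subsection{Proof of the results in Subsection \ref{res2}}

\noindent{\bf Proof of Theorem \ref{main}.}
For $f\in L_\infty$ put
\[
N_e=N_e(f)=\esssup_{x_\eb}\ \sup_{h\ge0}\frac{\|D_ef(\cdot,x_\eb)\,J^eh\|_{L_p(\re^e)}}{\|h\|_{L_p(\re^e)}},\qquad N_\emptyset=\|f\|_\infty .
\]
By Theorem \ref{trace} and \eqref{dual}, it suffices to prove that multipliers are bounded and that $\|f|M\|\asymp\sum_eN_e$.

\emph{Step 1. The basic estimate.} Let $g=\sum_lg_l$, where $g_l$ has spectrum in $\prod_i[-2^{l_i+1},2^{l_i+1}]$ and
\[
\|g\|_*:=\|2^{r|l|}g_l|L_p(\ell_q)\|<\infty .
\]
The series converges in $L_p$. Fix an integer $L\ge4$; the implied constants below do not depend on it. Let $F_{e,k}=\sum_j|\Delta_j^ef|$, summed over $j\in\N_0^e$ with $|j_i-k_i|\le2$ for all $i\in e$.

Given $k$ and $l$, put $e=\{i:l_i\le k_i-L\}$. In $\Delta_k(fg_l)$ and $\Delta_kf$ we may replace $f$ by $\sum_j\Delta_j^ef$, with the same range of $j$, because the other frequencies do not contribute. If $l\le k$, then $|g_l(x)|\le\langle t\rangle_k^2\,g_l^*(x-t)$. If $e=[d]$, the mean value theorem and \eqref{peetre} give
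\[
|g_l(x)-g_l(x-t)|\lesssim2^{-L}\langle t\rangle_k^3\,g_l^*(x-t).
\]
Writing $\Delta_k$ as a convolution, we obtain
\begin{align}
|\Delta_k(fg_l)|+\one_{\{l\le k\}}|g_l\Delta_kf|&\lesssim\eta_k*(F_{e,k}\,g_l^*),\label{c1}\\
|\Delta_k(fg_l)-g_l\Delta_kf|&\lesssim2^{-L}\eta_k*(F_{e,k}\,g_l^*)\qquad\text{if }e=[d].\label{c2}
\end{align}
For any $e\subset[d]$ let $Z_{e,k}=\eta_k*(F_{e,k}\sum_lg_l^*)$, summed over all $l$ with $l_i>k_i-L$ for $i\in\eb$. We claim that
\begin{equation}\label{Z}
\|2^{r|k|}Z_{e,k}|L_p(\ell_q)\|\lesssim2^{rL|\eb|}N_e\|g\|_* .
\end{equation}
Since $g_l^*$ varies by a bounded factor on each rectangle of $\D_l$,
\begin{equation}\label{H}
\sum_{l_e}g_l^*\lesssim2^{-r|l_\eb|}J^eH_{l_\eb},\qquad H_{l_\eb}=\sup_{l_e}2^{r|l|}g_l^* .
\end{equation}
Remove $\eta_k$ by the Fefferman--Stein inequality. The $\ell_q$-norm in $k_e$ then produces $D_ef$. Apply Young's inequality in $k_\eb$, and move the $\ell_q$-norm inside the positive operator $J^e$. The left side of \eqref{Z} is thus
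\[
\lesssim2^{rL|\eb|}\big\|D_ef\cdot J^e\big(\|H_{l_\eb}|\ell_q\|\big)\big\|_p .
\]
The definition of $N_e$, for fixed $x_\eb$, and \eqref{peetre} prove \eqref{Z}.

With $L=4$, \eqref{c1} and \eqref{Z} give $\|fg|\F\|\lesssim\sum_eN_e\|g\|_*$. The choice $g_l=\Delta_lg$ proves $\|f|M\|\lesssim\sum_eN_e$. The choice $f=1$ shows that $\|g|\F\|\lesssim\|g\|_*$.

\emph{Step 2. Sections of a multiplier.} Let $f\in M(\F)$. For a Gaussian $g$ we have $\|f^ng\|_p\lesssim\|f|M\|^n$ for all $n$. Hence $\|f\|_\infty\le\|f|M\|$.

Let $d\ge2$ and $g\in\F(\re^{d-1})$. Take a Schwartz function $\chi$ on $\re$ with $\|\chi\|_p=1$ and spectrum in $[\frac34,1]$. The function
\[
g(x')\,2^{n(1/p-r)}\chi(2^n(x_d-t)),\qquad x'=(x_1,\dots,x_{d-1}),
\]
has the same norm as $g$. Multiply it by $f$, keep only the terms with $k_d=n$ in the norm, and substitute $x_d=t+2^{-n}y$. This gives
\[
\big\|2^{r|k'|}\Delta_{k'}\widetilde\Delta\big[f(x',t+2^{-n}y)g(x')\chi(y)\big]\,\big|L_p(\ell_q)\big\|\le\|f|M\|\,\|g|\F\| .
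\]
Here $\widetilde\Delta$ acts in $y$, has symbol $\varphi_0-\varphi_0(2\,\cdot)$, and fixes $\chi$. By Lebesgue's differentiation theorem, for almost every $t$ we have $f(x',t+2^{-n}y)\to f(x',t)$ weak$^*$ in $L_\infty$. Fatou's lemma shows that $f(\cdot,t)$ is a multiplier on $\re^{d-1}$ of norm at most $\|f|M\|$.

The same holds in every variable. By induction on $d$ we may therefore assume that
\begin{equation}\label{lower}
N':=\sum_{e\ne[d]}N_e\lesssim\|f|M\| .
\end{equation}
It remains to bound $N:=N_{[d]}$.

\emph{Step 3. Reduction to partial sums.} Let $g^{(k)}=\sum_{l\le k}g_l$, and let $\tau$ be the least constant in
\[
\|2^{r|k|}g^{(k)}\Delta_kf|L_p(\ell_q)\|\le\tau\|g\|_* .
\]
Compare $g^{(k)}\Delta_kf$ with $\Delta_k(fg)$, using \eqref{c2} for $e=[d]$ and \eqref{c1} otherwise. By \eqref{Z},
\begin{equation}\label{tau}
\tau\lesssim\|f|M\|+2^{-L}N+2^{rLd}N' .
\end{equation}
We claim that $N\lesssim\tau+N'$.

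To build test functions, take a Schwartz function $\Phi\ge0$ on $\re$ with spectrum in $[-1,1]$ and $\Phi\ge1$ on $[-1,1]$. Put $\Phi_l(x)=2^{|l|}\prod_i\Phi(2^{l_i}x_i)$. Given $0\le h\in L_p$, apply Lemma \ref{major} with $\min(p,q)$ in place of $q$, and set $g_l=C2^{-r|l|}\Phi_l*h_l$. Since $h_l\le\Phi_l*h_l\lesssim\M h_l$, a suitable constant $C$ gives
\begin{equation}\label{test}
g_l\ge0,\qquad g^{(k)}\ge J_kh,\qquad g\ge Jh,\qquad\|2^{r|l|}g_l|L_p(\ell_{\min(p,q)})\|\lesssim\|h\|_p .
\end{equation}

\emph{Substep 3.1. The case $q\ge p$.} We have
\[
g\le g^{(k)}+\sum_{e\ne[d]}\ \sum_{l:\,l_\eb>k_\eb}g_l .
\]
The first term contributes at most a constant times $\tau\|h\|_p$ to $\|Df\cdot g\|_p$. For the term with index $e$, Minkowski's inequality gives
\[
\big\|(2^{r|k_e|}\Delta_kf)_{k_e}\big|\ell_q\big\|\lesssim\eta_{k_\eb}*D_ef ,
\]
with convolution in $x_\eb$. For fixed $x_\eb$ the right side is an average of sections of $D_ef$. So it satisfies the inequality defining $N_e$, up to a constant. Use \eqref{H}, and bound the $\ell_q$-norm in $k_\eb$ by the $\ell_p$-norm. The contribution of this term is
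\[
\lesssim N_e\Big(\sum_{k_\eb}\Big(\sum_{l_\eb>k_\eb}2^{r(|k_\eb|-|l_\eb|)}\|H_{l_\eb}\|_p\Big)^p\Big)^{1/p}\lesssim N_e\|h\|_p
\]
by Young's inequality, \eqref{peetre} and \eqref{test}. This proves the claim for $q\ge p$.

\emph{Substep 3.2. The case $q<p$.} Choose $1<t<p<s$ with $\kappa:=1/t-1/s<r$. Put $\tilde h=(\M h^t)^{1/t}$, so that $\|\tilde h\|_p\lesssim\|h\|_p$. Let $m=\min(k,l)$, taken coordinatewise. Each rectangle of $\D_k$ splits into $2^{|l|-|m|}$ congruent parts on which $\Av_lh$ is constant. Hence
\[
(\Av_k(\Av_lh)^s)^{1/s}\le2^{\kappa(|l|-|m|)}(\Av_mh^t)^{1/t}\le2^{\kappa(|l|-|m|)}\Av_m\tilde h .
\]
Since $\kappa<r$, summation against $2^{-r|l|}$ gives $(\Av_k(Jh)^s)^{1/s}\lesssim J_k\tilde h$.

We now use the duality argument of Nazarov, see \cite{FR}. On each $R\in\D_k$ let $b_k=\sup_R|2^{r|k|}\Delta_kf|$. Let $\phi\ge0$ with $\|\phi\|_{(p/q)'}=1$, and put $v=(s/q)'<(p/q)'$. Then
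\[
\int(Df\cdot Jh)^q\phi\le\sum_k\int b_k^q\,\Av_k\big((Jh)^q\phi\big)\lesssim\int\sum_k(b_kJ_k\tilde h)^q\,(\M\phi^v)^{1/v}.
\]
Therefore $\|Df\cdot Jh\|_p\lesssim\|b_kJ_k\tilde h|L_p(\ell_q)\|$. Take $g$ from \eqref{test} for $\tilde h$. As $J_k\tilde h$ is constant on the rectangles of $\D_k$, we have $b_kJ_k\tilde h\lesssim(2^{r|k|}g^{(k)}\Delta_kf)^*$. Now \eqref{peetre} gives $N\lesssim\tau$.

\emph{Step 4. Absorption.} If $N<\infty$, the claim, \eqref{tau} with a large fixed $L$, and \eqref{lower} give $N\lesssim\|f|M\|$.

In general let $f_n$ be the image of $f$ under the Fourier multiplier $\prod_i\varphi_0(2^{-n}\xi_i)$. Translation invariance gives $\|f_n|M\|\lesssim\|f|M\|$. The function $Df_n$ is bounded, so $N(f_n)<\infty$, and thus $N(f_n)\lesssim\|f|M\|$. Since $\Delta_kf_n=\Delta_kf$ when all $k_i<n$, Fatou's lemma completes the proof.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{pone}.}
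Let $N_e$ now denote the term with index $e$ in the statement, and $N_\emptyset=\|f\|_\infty$. Summation over dyadic rectangles gives
\[
\int_{\re^e}D_ef(x_e,t)\,g_l^*(x)\,dx_e\lesssim N_e\,2^{r|l_e|}\int_{\re^e}g_l^*(x)\,dx_e
\]
for all $x_\eb$ and almost all $t$. In Step 1 and Substep 3.1 above, this inequality replaces the combination of \eqref{H} with the former definition of $N_e$. The bound $\|\eta_k*v\|_1\lesssim\|v\|_1$ replaces the maximal inequality. In Substep 3.1 we test, for $R\in\D_l$, with the single function $g=g_l=\Phi_l*\one_R$. It satisfies $g\ge\one_R$ and $\|g\|_*\asymp|R|^{1-r}$, so again $N\lesssim\tau+N'$. Steps 2 and 4 are unchanged.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{unif}.}
\emph{Step 1.} An algebra consists of multipliers, hence of bounded functions. For $r\le1/p$ and $p>1$ the space $F^r_{p,q}(\re)$ contains unbounded functions. By taking tensor products, so does $\F(\R)$.

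\emph{Step 2.} Let $r>1/p$. On a dyadic unit cube $Q$ we have $\Av_kh\le2^{|k|/p}\|h\|_{L_p(Q)}$, hence $Jh\lesssim\|h\|_{L_p(Q)}$. Also $J\one_Q\ge\one_Q$. Thus $N_e$ is equivalent to the essential supremum of $\|D_ef(\cdot,x_\eb)\|_{L_p(Q)}$ over $x_\eb$ and unit cubes $Q\subset\re^e$.

Put $\Lambda(f)=\sup_Q\|Df\|_{L_p(Q)}$, with $Q$ running through the unit cubes of $\R$. For $f\in L_p+L_\infty$, the reproducing formula in $x_\eb$ gives
\[
D_ef\lesssim\sum_{k_\eb}2^{-r|k_\eb|}\,\eta_{k_\eb}*Df .
\]
By the inequalities of Minkowski and H\"older,
\[
N_e\lesssim\sum_{k_\eb}2^{-(r-1/p)|k_\eb|}\Lambda(f)\lesssim\Lambda(f)
\]
for every $e$, including $e=\emptyset$. Theorem \ref{main} now gives $\|f|M\|\asymp\Lambda(f)\le\|f|\F\|$. So $\F$ is an algebra.

\emph{Step 3.} Clearly $M(\F)\hookrightarrow\F_\unif$. Conversely, let $\|f|\F_\unif\|=1$ and $f_n=\psi(\cdot-n)f$, $n\in\mathbb Z^d$. By Step 2, $N_e(f_n)\lesssim1$ for all $e$ and $n$. In particular $f$ is bounded.

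Fix $Q=m+[0,1)^d$. Let $\eb$ be the set of $i$ for which $|n_i-m_i|$ exceeds a large constant depending on $\psi$. The rapid decay of the kernels of $\Delta_k$ gives, for $x\in Q$,
\[
Df_n(x)\lesssim\prod_{i\in\eb}|n_i-m_i|^{-2}\int D_ef_n(x_e,t)\,dt ,
\]
where $t$ ranges over a set of bounded measure. Hence $\|Df_n\|_{L_p(Q)}\lesssim\prod_{i=1}^d(1+|n_i-m_i|)^{-2}$. Summation over $n$ yields $\Lambda(f)\lesssim1$, so $f\in M(\F)$ by Step 2.\qed

\end{document}
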